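\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\side}{\operatorname{side}}

\title[Height functions and factorization through trees]{Height functions and a direct proof of quantitative factorization through trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
David and Schul proved that a $1$-Lipschitz map from $[0,1]^{2+m}$ to $\ell^\infty$ has small $(2,m)$-mapping content exactly when it is uniformly close to a map that factors through a tree by $1$-Lipschitz maps. We give a short, elementary proof. The tree is built from one explicit real-valued function, and the error is bounded using the area of a plane triangle. Content $\delta$ gives an error $O_m(\delta^{1/(m+4)})$. The factorization theorem of Esmayli--Haj\l asz, on which the original proof depends, is obtained as a consequence.
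\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple explanation of why a Lipschitz map on a cube that nearly collapses area must nearly pass through a tree. We begin with the two notions involved.

\begin{definition}
A geodesic metric space is a \emph{metric tree} if all of its geodesic triangles are isometric to tripods. A map $g\colon X\to Y$ \emph{factors through a tree} if $g=h\circ\psi$ for some metric tree $T$ and Lipschitz maps $\psi\colon X\to T$ and $h\colon T\to Y$. It does so \emph{by $1$-Lipschitz maps} if $\psi$ and $h$ can both be taken $1$-Lipschitz.
\end{definition}

Throughout, $m\geq 0$ is an integer, $d=2+m$, and $Q_0=[0,1]^d$. Collapse of area is measured by a quantity due to Azzam and Schul \cite{AS12}, which we take in the dyadic form of \cite{DS20,DS22}.

\begin{definition}
The \emph{$(2,m)$-mapping content} of a map $f$ from $Q_0$ to a metric space is
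$$\HH^{2,m}_\infty(f,Q_0)=\inf\sum_i\HH^2_\infty(f(Q_i))\side(Q_i)^m.$$
Here $\HH^2_\infty$ is Hausdorff content, and $\{Q_i\}$ ranges over the covers of $Q_0$ by dyadic subcubes with disjoint interiors.
\end{definition}

The quantitative implicit function theorems of \cite{AS12,DS20} give no information about a map whose content is small, so one would like to know what such maps are. Their images need not be small: Kaufman's map of a cube onto a square \cite{Ka} has content zero. David and Schul conjectured in \cite[Conjecture 1.13]{DS20} that trees account for all examples. The case of zero content was settled first.

\begin{theorem}[Esmayli--Haj\l asz \cite{EH}]\label{thm:EH}
A Lipschitz map $f$ from $Q_0$ to a metric space $Y$ factors through a tree if and only if $\HH^{2,m}_\infty(f,Q_0)=0$. If this holds and $f$ is $1$-Lipschitz, then it factors by $1$-Lipschitz maps.
\end{theorem}

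David and Schul \cite{DS22} then reduced the case of small content to Theorem \ref{thm:EH}. Their argument is by contradiction, which leaves the following question.

\begin{question}
Given a map of small content, can one write down a tree through which it nearly factors, and estimate the error?
\end{question}

Doing so turns out to give a much shorter proof of their main theorem. The statement below is \cite[Theorem A]{DS22}, with a formula for $\delta$ added.

\begin{maintheorem}\label{thm:main}
Let $f\colon Q_0\to\ell^\infty$ be $1$-Lipschitz.
\begin{enumerate}
\item[(i)] For each $\epsilon>0$ there is $\delta>0$, depending only on $\epsilon$ and $m$, such that if $\HH^{2,m}_\infty(f,Q_0)<\delta$, then $\sup_{Q_0}\|f-g\|_\infty<\epsilon$ for some $1$-Lipschitz $g\colon Q_0\to\ell^\infty$ that factors through a tree by $1$-Lipschitz maps. For $\epsilon\leq1$ one can take
$$\delta=d^{-2}\left(\frac{\epsilon}{60\sqrt d}\right)^{m+4}.$$
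\item[(ii)] For each $\epsilon'>0$ there is $\delta'>0$, depending only on $\epsilon'$ and $m$, such that if $\sup_{Q_0}\|f-g\|_\infty<\delta'$ for some $g\colon Q_0\to\ell^\infty$ that factors through a tree by $1$-Lipschitz maps, then $\HH^{2,m}_\infty(f,Q_0)<\epsilon'$.
\end{enumerate}
\end{maintheorem}

\begin{remark}
We do not claim that the exponent $m+4$ is optimal, and our $\delta'$ is not explicit. The further results of \cite{DS22} on $(n,m)$-content for general $n$ are not considered here.
\end{remark}

\subsection{Two results on height functions}
Both halves of Theorem \ref{thm:main} will be translated into statements about one real-valued function, which plays the role of distance from the root of the tree.

\begin{definition}
Let $f\colon Q_0\to\ell^\infty$ and $\epsilon\geq0$. An \emph{$\epsilon$-height function} for $f$ is a $1$-Lipschitz function $u\colon Q_0\to[0,\infty)$ with $u(0)=0$ such that
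\begin{equation}\label{eq:height}
\|f(x)-f(y)\|_\infty\leq u(x)+u(y)-2\min_\sigma u+\epsilon
\end{equation}
for all $x,y\in Q_0$ and every path $\sigma$ in $Q_0$ from $x$ to $y$.
\end{definition}

Here is the function we use. For $\rho>0$, a \emph{$\rho$-chain} is a finite sequence $z_0,\dots,z_n$ in $Q_0$ with $|z_i-z_{i-1}|\leq\rho$ for each $i$. Its \emph{cost} is $\sum_i\|f(z_i)-f(z_{i-1})\|_\infty$. Let
$$u_\rho(x)=\text{the infimum of the costs of $\rho$-chains from $0$ to $x$}.$$

\begin{maintheorem}\label{thm:forward}
Let $r\in\{\frac12,\frac14,\frac18,\dots\}$ and $\rho=\sqrt d\,r$. If $f\colon Q_0\to\ell^\infty$ is $1$-Lipschitz and
\begin{equation}\label{eq:small}
\HH^{2,m}_\infty(f,Q_0)<d^{-2}r^{m+4},
\end{equation}
then $u_\rho$ is a $28\rho$-height function for $f$.
\end{maintheorem}

\begin{maintheorem}\label{thm:backward}
For each $\epsilon'>0$ there is $\epsilon=\epsilon(\epsilon',m)>0$ such that every $1$-Lipschitz $f\colon Q_0\to\ell^\infty$ with an $\epsilon$-height function satisfies $\HH^{2,m}_\infty(f,Q_0)<\epsilon'$.
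\end{maintheorem}

The idea behind Theorem \ref{thm:forward} is that, on each cube of side $r$, the function $u_\rho$ is a $1$-Lipschitz function of $f$. So for each coordinate $f_k$ of $f$, the plane map $(u_\rho,f_k)$ sends the $2$-skeleton of a well-placed grid to a set of small area. A failure of \eqref{eq:height} would force one of these sets to contain a large triangle.

\subsection{Relation to earlier work}
The only earlier proof of Theorem \ref{thm:main} that we know is that of \cite{DS22}. It combines quantitative metric differentiation \cite{AS14,DS20}, John's ellipsoid theorem, Kinneberg's length--volume inequality \cite{Kin} and Gromov--Hausdorff compactness, and then applies Theorem \ref{thm:EH}. The proof of that theorem in \cite{EH} draws in turn on Kirchheim's metric differentiability theory \cite{Kir} and Wenger's characterization of trees \cite{We}. None of these results is used below. For (i) we need only the textbook facts in Section \ref{sec:prelim}. For (ii) we also use the Rademacher and Arzel\`a--Ascoli theorems for real-valued functions.

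Several of our ideas come from elsewhere. For paths, and with $\epsilon=0$, height functions are due to Hambly and Lyons \cite{HL10}. The tree coded by a function is a standard construction \cite{DL,HL08,Pe}; for a distance function it goes back to Gromov's tree approximation (see \cite{Ke}). The function $u_\rho$ is a fixed-scale version of distance in the pull-back length metric used by Wenger and Young \cite{WY} and in \cite{EH}. Detecting trees through signed areas or winding numbers of plane curves appears in \cite{We,WY,Zu}. Bounding area from below by showing that distance-like functions cover a plane region is the idea of Besicovitch's inequality, to which \cite{Kin} and \cite[Theorem C]{DS22} are related. Averaging over translates of a grid is familiar from the deformation theorem \cite{FF}, and the covering in Section \ref{sec:backward} is of the kind used for Sard's theorem (compare \cite[Section 3]{EH}). Our contribution is the observation that, at a fixed scale, these simple devices prove the whole theorem.

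\section{Preliminaries}\label{sec:prelim}

\subsection{Cubes and content}
Dyadic cubes are closed, and $\Delta(s)$ denotes the family of dyadic subcubes of $Q_0$ of side $s$. We write $\|\cdot\|$ for the norm of $\ell^\infty$ and $|E|$ for the area of $E\subseteq\RR^2$. The Hausdorff content $\HH^2_\infty(A)$ is the infimum of $\sum_j\diam(U_j)^2$ over countable covers $\{U_j\}$ of $A$. Requiring the $U_j$ to be open does not change it.

\subsection{Trees}\label{subsec:trees}
In a metric tree, every path contains the geodesic between its endpoints. We also use the fact that connected $0$-hyperbolic spaces are trees \cite[Theorem 3.40]{Ev}. Precisely, let $(T,d_T)$ be a connected metric space, fix $o\in T$, and put
$$(p|q)=\tfrac12\big(d_T(o,p)+d_T(o,q)-d_T(p,q)\big).$$
If $(p|w)\geq\min\{(p|q),(q|w)\}$ for all $p,q,w\in T$, then $T$ is a metric tree.

\subsection{Grids}\label{subsec:grids}
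Let $r\in\{\frac12,\frac14,\dots\}$ and $v\in[0,r]^d$. Divide $v+[0,1-r]^d\subseteq Q_0$ into cubes of side $r$, and let $S_v$ be the union of their two-dimensional faces. Each cube of $\Delta(r)$ contains a vertex of $S_v$.

As the $2$-skeleton of a contractible complex, $S_v$ is simply connected. Hence every continuous map from $S_v$ to the unit circle has the form $(\cos\theta,\sin\theta)$ with $\theta\colon S_v\to\RR$ continuous. (See \cite[Corollary 4.12 and Proposition 1.33]{Ha}.)

\section{Facts about height functions}

The next lemma passes between height functions and trees.

\begin{lemma}\label{lem:tree}
Let $f\colon Q_0\to\ell^\infty$ be $1$-Lipschitz and let $\epsilon\geq0$.
\begin{enumerate}
\item[(a)] If $f$ has an $\epsilon$-height function, then there are a metric tree $T$ and $1$-Lipschitz maps $\psi\colon Q_0\to T$ and $h\colon T\to\ell^\infty$, with $\psi$ onto, such that $\sup\|f-h\circ\psi\|\leq\epsilon$.
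\item[(b)] If $\sup\|f-g\|\leq\epsilon$ and $g$ factors through a tree by $1$-Lipschitz maps, then $f$ has a $2\epsilon$-height function.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $u$ be the height function. With $\sigma$ ranging over paths from $x$ to $y$, put
$$\mu(x,y)=\sup_\sigma\min_\sigma u,\qquad D(x,y)=u(x)+u(y)-2\mu(x,y).$$
Then $\mu$ is symmetric, $\mu(x,y)\leq\mu(y,y)=u(y)$, and concatenating paths gives
\begin{equation}\label{eq:ultra}
\mu(x,z)\geq\min\{\mu(x,y),\mu(y,z)\}.
\end{equation}
Hence $\mu(x,y)+\mu(y,z)\leq u(y)+\mu(x,z)$, and $D$ is a pseudometric. Let $(T,d_T)$ be the associated metric space and $\psi\colon Q_0\to T$ the quotient map. If $z$ minimizes $u$ on the segment $[x,y]$, then
$$D(x,y)\leq u(x)+u(y)-2u(z)\leq|x-z|+|z-y|=|x-y|.$$
So $\psi$ is $1$-Lipschitz and $T$ is connected. Since $D(0,x)=u(x)$, the base point $o=\psi(0)$ gives $(\psi(x)|\psi(y))=\mu(x,y)$. Thus $T$ is a metric tree, by \eqref{eq:ultra} and subsection \ref{subsec:trees}.

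Write $f=(f_k)$ and define $h=(h_k)$ by McShane's formula \cite{Mc},
$$h_k(p)=\inf_{y\in Q_0}\big(f_k(y)+d_T(p,\psi(y))\big).$$
By \eqref{eq:height} we have $f_k(x)\leq f_k(y)+D(x,y)+\epsilon$, and therefore
$$f_k(x)-\epsilon\leq h_k(\psi(x))\leq f_k(x).$$
Each $h_k$ is $1$-Lipschitz, so $h$ is a $1$-Lipschitz map into $\ell^\infty$ with the required property.

(b) Write $g=h\circ\psi$, and put $o=\psi(0)$ and $u(x)=d_T(o,\psi(x))$. If $\sigma$ joins $x$ to $y$, then $\psi\circ\sigma$ visits the center $c$ of the tripod spanned by $o$, $\psi(x)$ and $\psi(y)$. So $\min_\sigma u\leq d_T(o,c)$, and
\begin{align*}
\|f(x)-f(y)\|-2\epsilon\leq d_T(\psi(x),\psi(y))&=u(x)+u(y)-2d_T(o,c)\\
&\leq u(x)+u(y)-2\min_\sigma u.\qedhere
\end{align*}
\end{proof}

\section{Small mapping content gives a height function}

We now prove Theorem \ref{thm:forward}. The scale $r$ is fixed throughout the section.

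\subsection{Two lemmas on grids}
The first lemma uses the hypothesis on content to position the grid.

\begin{lemma}\label{lem:grid}
If \eqref{eq:small} holds, then for some $v\in[0,r]^d$ the set $S_v$ is covered by dyadic cubes $Q_i$ of side at most $r$ with
$$\sum_i\HH^2_\infty(f(Q_i))\leq r^2.$$
\end{lemma}

\begin{proof}
Take a cover of $Q_0$ that witnesses \eqref{eq:small}, and cut each cube of side $s>r$ into cubes of side $r$. This multiplies its contribution by at most $(s/r)^d(r/s)^m\leq r^{-2}$. We obtain a cover $\{Q_i\}$ with sides $s_i\leq r$ and
$$\sum_i\HH^2_\infty(f(Q_i))\,s_i^m\leq d^{-2}r^{m+2}.$$

Choose $v\in[0,r]^d$ uniformly at random. Each $x\in S_v$ satisfies $x_j\in v_j+r\ZZ$ for at least $m$ indices $j$. The $j$th coordinate projection of $Q_i$ meets $v_j+r\ZZ$ with probability $s_i/r$, independently for different $j$. So $Q_i$ meets $S_v$ with probability at most $\binom dm(s_i/r)^m\leq d^2(s_i/r)^m$. The sum of $\HH^2_\infty(f(Q_i))$ over the cubes that meet $S_v$ thus has expectation at most $r^2$, and is at most $r^2$ for some $v$.
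\end{proof}

The second lemma is a form of the fact that a disc does not retract onto its boundary.

\begin{lemma}\label{lem:triangle}
Let $\Phi=(u,\phi)\colon S_v\to\RR^2$ be continuous. Let $\Gamma_0,\Gamma_1,\Gamma_2$ be paths in $S_v$ from $p$ to $q$, from $o$ to $p$, and from $o$ to $q$, respectively. If
$$u\geq c_0\text{ on }\Gamma_0,\qquad u-\phi\leq c_1\text{ on }\Gamma_1,\qquad u+\phi\leq c_2\text{ on }\Gamma_2,$$
then $2c_0-c_1-c_2\leq2|\Phi(S_v)|^{1/2}$.
\end{lemma}

\begin{proof}
We may assume that $\tau=c_0-\frac12(c_1+c_2)$ is positive. The triangle
$$W=\{(a,b): a<c_0,\ a-b>c_1,\ a+b>c_2\}$$
has area $\tau^2$, so it is enough to show that $W\subseteq\Phi(S_v)$.

Suppose that $\Phi$ omits a point $(a,b)\in W$. By subsection \ref{subsec:grids}, the vector $(u-a,\phi-b)$ has a continuous argument $\theta\colon S_v\to\RR$. The hypotheses give
$$\cos\theta>0\text{ on }\Gamma_0,\qquad \cos\theta<\sin\theta\text{ on }\Gamma_1,\qquad \cos\theta<-\sin\theta\text{ on }\Gamma_2.$$
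After adding a multiple of $2\pi$ to $\theta$, we have $|\theta|<\pi/2$ on $\Gamma_0$. The last two inequalities then give $\theta(p)>0>\theta(q)$. They also show that $\theta$ has no zero on $\Gamma_1\cup\Gamma_2$. This is impossible, since $\Gamma_1\cup\Gamma_2$ is connected and contains $p$ and $q$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:forward}}
\begin{proof}[Proof of Theorem \ref{thm:forward}]
Write $u=u_\rho$. Clearly $u\geq0$ and $u(0)=0$. Appending one point to a chain shows that
\begin{equation}\label{eq:local}
|u(x)-u(y)|\leq\|f(x)-f(y)\|\quad\text{whenever }|x-y|\leq\rho.
\end{equation}
Subdividing segments, we see that $u$ is $1$-Lipschitz. It remains to check \eqref{eq:height}. Let $\phi$ be any of the functions $\pm f_k$, and put $\Phi=(u,\phi)$.

\smallskip
\emph{Step 1: the image of a grid has small area.}
Take $S_v$ and $\{Q_i\}$ from Lemma \ref{lem:grid}. Since $\diam(Q_i)\leq\rho$, \eqref{eq:local} shows that for any $U\subseteq\ell^\infty$, the set $\Phi(Q_i\cap f^{-1}(U))$ lies in a square of side $\diam(U)$. Hence $|\Phi(Q_i)|\leq\HH^2_\infty(f(Q_i))$, and summing over $i$ gives
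\begin{equation}\label{eq:area}
|\Phi(S_v)|\leq r^2\leq\rho^2.
\end{equation}

\emph{Step 2: three chains.}
Let $\sigma$ be a path from $x$ to $y$, and let $t=\min_\sigma u$. Choose a $\rho$-chain $C_0$ from $x$ to $y$ along $\sigma$. Choose $\rho$-chains $C_1$ from $0$ to $x$ and $C_2$ from $0$ to $y$, with costs at most $u(x)+\rho$ and $u(y)+\rho$. Splitting $C_1$ at any of its points $z$ gives
$$u(z)+\|f(x)-f(z)\|\leq u(x)+\rho,$$
and likewise for $C_2$ and $y$. Therefore
\begin{align*}
u&\geq t&&\text{on }C_0,\\
u-\phi&\leq u(x)-\phi(x)+\rho&&\text{on }C_1,\\
u+\phi&\leq u(y)+\phi(y)+\rho&&\text{on }C_2.
\end{align*}

\emph{Step 3: moving the chains to the grid.}
For each $z\in Q_0$, fix a vertex $z^*$ of $S_v$ with $|z-z^*|\leq\rho$. If $z,w$ are consecutive points of a chain, then $|z^*-w^*|\leq3\rho$. Join $z^*$ to $w^*$ by a path along grid edges that is monotone in each coordinate. This path stays within $3\rho$ of $z^*$, and so within $4\rho$ of $z$.

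In this way $C_0,C_1,C_2$ become paths $\Gamma_0,\Gamma_1,\Gamma_2$ in $S_v$ from $x^*$ to $y^*$, from $0^*$ to $x^*$, and from $0^*$ to $y^*$. Each point of $\Gamma_j$ is within $4\rho$ of $C_j$. Since $u$ and $\phi$ are $1$-Lipschitz, Lemma \ref{lem:triangle} applies with
$$c_0=t-4\rho,\qquad c_1=u(x)-\phi(x)+9\rho,\qquad c_2=u(y)+\phi(y)+9\rho.$$
Together with \eqref{eq:area}, it gives $2c_0-c_1-c_2\leq2\rho$, that is,
$$\phi(x)-\phi(y)\leq u(x)+u(y)-2t+28\rho.$$
Taking the supremum over $\phi=\pm f_k$ yields \eqref{eq:height} with $\epsilon=28\rho$.
\end{proof}

\section{A height function forces small mapping content}\label{sec:backward}

To prove Theorem \ref{thm:backward}, we find a scale at which the height function is nearly affine on most cubes. For a continuous $u\colon Q_0\to\RR$, a dyadic cube $Q$ and a dyadic side length $s$, put
$$\alpha_u(Q)=\min_{A\text{ affine}}\ \max_Q|u-A|,\qquad \beta_s(u)=s^{d-1}\sum_{Q\in\Delta(s)}\alpha_u(Q).$$

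\begin{lemma}\label{lem:flat}
For each $\eta>0$ there is $s_0=s_0(\eta,d)>0$ such that every $1$-Lipschitz $u\colon Q_0\to\RR$ with $u(0)=0$ satisfies $\beta_s(u)<\eta$ for some $s\geq s_0$.
\end{lemma}

\begin{proof}
We have $\beta_s(u)=\int_{Q_0}s^{-1}\alpha_u(Q_{s,x})\,dx$, where $Q_{s,x}\in\Delta(s)$ contains $x$. The integrand is at most $\sqrt d$, and it tends to $0$ with $s$ wherever $u$ is differentiable. By Rademacher's theorem and dominated convergence, $\beta_s(u)\to0$ as $s\to0$.

Each $\beta_s$ is continuous in the uniform norm. So the sets $\{\beta_s<\eta\}$ form an open cover of the set of $1$-Lipschitz functions vanishing at $0$. That set is compact by the Arzel\`a--Ascoli theorem. Let $s_0$ be the least $s$ in a finite subcover.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:backward}]
Let $\eta=\epsilon'/(40\sqrt d)$, take $s_0$ from Lemma \ref{lem:flat}, and set $\epsilon=\eta s_0$. Suppose that $u$ is an $\epsilon$-height function for $f$, and choose $s\geq s_0$ with $\beta_s(u)<\eta$.

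Fix $Q\in\Delta(s)$, and write $L=\sqrt d\,s$ and $\lambda=4\alpha_u(Q)+\epsilon$. An affine function on a segment attains its minimum at an endpoint. So for $x,y\in Q$ we have $u\geq\min\{u(x),u(y)\}-2\alpha_u(Q)$ on $[x,y]$, and \eqref{eq:height} gives
$$\|f(x)-f(y)\|\leq|u(x)-u(y)|+\lambda.$$
If $\lambda\leq L$, cover $u(Q)$ by at most $2L/\lambda$ intervals $I$ of length $\lambda$. Each set $f(Q\cap u^{-1}(I))$ has diameter at most $2\lambda$, so
$$\HH^2_\infty(f(Q))\leq8L\lambda.$$
The same bound holds if $\lambda>L$, because $\diam f(Q)\leq L$. Multiplying by $s^m$ and summing over the $s^{-d}$ cubes of $\Delta(s)$, we get
\[
\HH^{2,m}_\infty(f,Q_0)\leq8\sqrt d\,\Big(4\beta_s(u)+\frac\epsilon s\Big)<40\sqrt d\,\eta=\epsilon'.\qedhere
\]
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Theorem \ref{thm:EH}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For (i), we may assume that $\epsilon\leq1$. Choose $r=2^{-j}$ with
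$$\frac{\epsilon}{60\sqrt d}<r\leq\frac{\epsilon}{30\sqrt d}.$$
With the stated $\delta$, the hypothesis implies \eqref{eq:small}. Theorem \ref{thm:forward} and Lemma \ref{lem:tree}(a) then give a map $g=h\circ\psi$ of the required kind with $\sup\|f-g\|\leq28\sqrt d\,r<\epsilon$.

For (ii), take $\epsilon$ from Theorem \ref{thm:backward} and put $\delta'=\epsilon/2$. By Lemma \ref{lem:tree}(b), $f$ has an $\epsilon$-height function, so $\HH^{2,m}_\infty(f,Q_0)<\epsilon'$.
\end{proof}

Theorem \ref{thm:EH} was not used above, and it now follows in a few lines.

\begin{proof}[Proof of Theorem \ref{thm:EH}]
Suppose that the content is zero. Rescale $Y$, if necessary, so that $f$ is $1$-Lipschitz, and embed the separable space $f(Q_0)$ isometrically in $\ell^\infty$. Theorem \ref{thm:forward} applies for every $r$. As $r\to0$, a subsequence of the functions $u_\rho$ converges uniformly, and the limit is a $0$-height function. Lemma \ref{lem:tree}(a) gives $f=h\circ\psi$ with both maps $1$-Lipschitz. Since $\psi$ is onto, $h$ takes values in $f(Q_0)\subseteq Y$.

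Conversely, let $f=h\circ\psi$ factor through a tree $T$. Replace $T$ by the subtree $\psi(Q_0)$, rescale $T$ and $Y$ so that $\psi$ and $h$ are $1$-Lipschitz, and embed $f(Q_0)$ in $\ell^\infty$. By Lemma \ref{lem:tree}(b), $f$ has a $0$-height function. By Theorem \ref{thm:backward}, its content is less than every $\epsilon'>0$.
\end{proof}

\end{document}
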